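\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{e}}
\newcommand{\til}{\widetilde}
\newcommand{\sm}{\smallsetminus}
\newcommand{\vre}{\varepsilon}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Aff}{\operatorname{Aff}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title[Ergodicity for periodic translation surfaces]
{Short proofs of ergodicity for periodic translation surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, from first principles, of the ergodicity criterion
of Hubert and Weiss for $\Z$-covers of translation surfaces. For covers
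which are lattice surfaces, a second elementary argument shows that every
non-periodic direction is ergodic, whether or not there are infinite strips.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Veech \cite{V}, each direction on a compact lattice surface
is periodic or uniquely ergodic. Much less is true on surfaces of infinite
area: Fr\k{a}czek and Ulcigrai \cite{FrUl} found recurrent $\Z$-covers of
lattice surfaces on which almost no direction is ergodic. Hubert and Weiss
\cite{HuWe} gave a geometric criterion for ergodicity on a $\Z$-cover, and
applied it to covers which are themselves lattice surfaces. This note gives
simpler proofs of both of their results.

We begin with the definitions. Let $M$ be a compact translation surface and
let $p:\til M\to M$ be a connected $\Z$-cover, possibly branched, with deck
group generated by $S$. The intermediate finite covers are the surfaces
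$M_k=\til M/\langle S^k\rangle$, $k\neq0$. A direction $\theta$ is
\emph{ergodic} on a surface if the straightline flow along
$\E_\theta=(\cos\theta,\sin\theta)$ is ergodic for Lebesgue measure.

Let $C\subset M$ be a maximal cylinder of area $A$, whose core curve has
holonomy $v$ and lifts to paths from $x$ to $S^kx$. If $k\neq0$, then
$p^{-1}(C)$ has $|k|$ components, called \emph{strips}. Each strip $\Sigma$
is isometric to an infinite planar strip of width $A/\|v\|$, on which $S^k$
acts as the translation by $v$. We write $k(\Sigma)$, $v(\Sigma)$,
$A(\Sigma)$ for these data. Following \cite{HuWe}, $\theta$ is
\emph{well-approximated by strips} if, for some $k\neq0$ and $\vre>0$,
infinitely many strips satisfy
\begin{equation}\label{eq:approx}
k(\Sigma)=k,\qquad A(\Sigma)\geq\vre,\qquad
|\E_\theta\wedge v(\Sigma)|\leq(1-\vre)\frac{A(\Sigma)}{2\|v(\Sigma)\|}.
\end{equation}

\begin{thm}[{\cite[Theorem 1]{HuWe}}]\label{thm:main}
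If $\theta$ is well-approximated by strips and is ergodic on the
intermediate finite covers, then $\theta$ is ergodic on $\til M$.
\end{thm}

The proof, in \S\ref{sec:strips}, takes less than a page. If ergodicity
fails, there is an invariant set which is disjoint from its image under
$S^k$ and contains a fundamental domain $D$ for $S^k$. The strips then
provide arbitrarily small translations which move a definite part of $D$
off $D$. This is impossible for a set of finite measure.

Call a direction \emph{periodic} if it is the direction of a saddle
connection. There are countably many such directions.

\begin{thm}\label{thm:lattice}
If $\til M$ is a lattice surface, then a direction is ergodic on $\til M$
if and only if it is not periodic.
\end{thm}

\begin{remark}
\begin{enumerate}
\item The proof of Theorem \ref{thm:main} uses ergodicity only on $M_k$,
with $k$ as in \eqref{eq:approx}.
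\item Theorem 2 of \cite{HuWe} assumes in addition that $\til M$ has a
strip, and gives ergodicity outside a set of Hausdorff dimension less
than $1$. In the arXiv version this set is also said to be closed. That
cannot hold, since it contains the periodic directions, which are dense.
Apart from this word, the statement is contained in Theorem
\ref{thm:lattice}.
\end{enumerate}
\end{remark}

\subsection{Earlier work}
Hubert and Weiss regard the flow on $\til M$ as a skew product. They show
that almost every point is a corner of infinitely many embedded rectangles
with opposite corners $x$ and $S^kx$. They then estimate overlaps at a
density point to obtain an essential value, and conclude by Schmidt's theory
\cite{Sch}. The criterion was extended to other abelian covers in
\cite{Ar,DaHo}.

The shortest alternative we know of is the rigidity criterion of Conze and
Fr\k{a}czek \cite[\S2]{CoFr}. It was applied to cylinders by Ralston and
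Troubetzkoy \cite[\S2]{RaTr}, and remains the standard tool, see
\cite{BeLa}. This route requires almost invariant rigidity sets, a limit
theorem for the flow along them, and again essential values.

We keep the geometric idea behind these proofs: within a strip, $S^k$ is a
small transverse move followed by the flow. Lemma \ref{lem:F} is also
classical in substance, compare \cite[Chapter 3]{Sch}. The simplification
comes from placing a fundamental domain inside the invariant set. After that
there is no need for cocycles, essential values, density points or almost
invariance.

The dimension bound in \cite{HuWe} relies on the work \cite{EKP} on entropy
and escape of mass. Our proof of Theorem \ref{thm:lattice} uses only Veech's
theorem for compact surfaces, and no dimension estimate is involved. Its
first step, magnifying an invariant set along a recurrent geodesic, is in
the spirit of Masur \cite{Ma}. The theorem is known in special cases (see
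\S\ref{sec:examples}), but we have not found the general statement in the
literature.

\section{Background}

\subsection{Translation surfaces}
As in \cite{HuWe}, marked points count as singularities and the set of
singularities is nonempty. The singularities of $M$ include the branch
points, and those of $\til M$ are their preimages. We remove all of them, so
that $p$ is a covering map. Lebesgue measure is denoted by $\lambda$.

For $u\in\R^2$, let $x+u$ be the endpoint of the straight segment from $x$
with holonomy $u$. The map $x\mapsto x+u$ is defined almost everywhere, is
injective, and preserves $\lambda$. A \emph{trajectory} is a maximal
straight line; thus saddle connections are trajectories. A set is
\emph{invariant} in direction $\theta$ if it is a Borel union of
trajectories in that direction. Ergodicity may be tested on such sets, since
any set which is invariant modulo null sets agrees with one of them almost
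everywhere.

We use two basic facts about compact surfaces \cite{MaTa}. Only finitely
many saddle connections, and only finitely many cylinders, have length
(respectively circumference) below a given bound. In a direction with no
saddle connection, every trajectory is dense.

\subsection{Lattice surfaces}
This subsection is needed only for Theorem \ref{thm:lattice}. The
\emph{Veech group} of a surface $N$ consists of the derivatives of the
elements of $\Aff(N)$, the group of orientation preserving affine
automorphisms which permute the singularities. If it is a lattice in
$G=\SL(2,\R)$, then $N$ is a \emph{lattice surface}. Let
$g_t=\operatorname{diag}(e^t,e^{-t})$.

\begin{prop}[Veech \cite{V}; see also \cite{MaTa}]\label{prop:Veech}
Let $N$ be a compact translation surface whose Veech group contains a
lattice $\Gamma$.
\begin{itemize}
\item[(i)] The periodic directions form finitely many $\Gamma$-orbits. In a
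periodic direction $\xi$, the surface is a finite union of cylinders and
saddle connections, and $\E_\xi$ is fixed by a nontrivial unipotent element
of $\Gamma$.
\item[(ii)] A non-periodic direction is ergodic on $N$, and its geodesic
does not diverge in $G/\Gamma$. When the direction is vertical, the latter
means that there is a compact $K\subset G$ with
$Kg_t\cap\Gamma\neq\varnothing$ for arbitrarily large $t$.
\end{itemize}
\end{prop}

The next lemma is a variant of an observation of Hooper and Weiss
\cite[\S2]{HoWe}.

\begin{lem}\label{lem:normal}
For some $r\geq1$, the group $\langle S^r\rangle$ is normal in
$\Aff(\til M)$.
\end{lem}

\begin{proof}
The translation automorphisms form a normal subgroup $\mathcal T$ of
$\Aff(\til M)$. It acts freely on the saddle connections with a given
holonomy vector, and these form finitely many $\langle S\rangle$-orbits.
Hence $\langle S\rangle$ has finite index $m$ in $\mathcal T$. The $m!$-th
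powers of the elements of $\mathcal T$ generate a nontrivial subgroup of
$\langle S\rangle$ which is normal in $\Aff(\til M)$.
\end{proof}

\section{From strips to small translations}\label{sec:strips}

In this section invariance refers to a fixed direction $\theta$.

\begin{lem}\label{lem:F}
If $\theta$ is ergodic on $M_k$ but not on $\til M$, then there is an
invariant set $F\subset\til M$ which is disjoint from $S^kF$ and meets
almost every $S^k$-orbit.
\end{lem}

\begin{proof}
Let $E\subset\til M$ be invariant, and neither null nor conull. By
ergodicity on $M_k$, the sets $E$ and $S^kE$ cannot agree almost everywhere.
So one of $E\sm S^kE$ and $S^kE\sm E$ has positive measure; call it $F$. It
is invariant and disjoint from $S^kF$. Its image in $M_k$ is invariant and
has positive measure, so is conull.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $k,\vre$ be as in \eqref{eq:approx}. Suppose $\theta$ is not ergodic on
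$\til M$, and let $F$ be given by Lemma \ref{lem:F}. Enumerate the tiles of
a tiling of $\til M$ by fundamental domains for $S^k$, and select from each
$S^k$-orbit meeting $F$ its first point in $F$. Up to a null set, this gives
a measurable fundamental domain
\[
D\subset F
\]
for $S^k$. Since $\lambda(D)=\lambda(M_k)$ is finite, continuity of
translations gives
\begin{equation}\label{eq:cont}
\lambda\{x\in D: x+u\notin D\}\longrightarrow0\qquad\text{as }u\to0.
\end{equation}
(Take $L\subset D\subset O$ with $L$ compact, $O$ open and
$\lambda(O\sm L)$ small. For small $u$ we have $L+u\subset O$, so the
measure in question is at most $\lambda(D\sm L)+\lambda(O\sm D)$.)

Let $\Sigma$ satisfy \eqref{eq:approx}, put $v=v(\Sigma)$, $A=A(\Sigma)$,
and write $v=u+t\E_\theta$ with $u\perp\E_\theta$. Then
$\|u\|=|\E_\theta\wedge v|$ is less than half the width $A/\|v\|$ of
$\Sigma$. So one of the two halves into which the central line cuts
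$\Sigma$, say $\Sigma'$, is moved into $\Sigma$ by $u$. As $\Sigma$ is
convex, for $x\in\Sigma'$ the points $x+u$ and $x+v=S^kx$ lie on the same
trajectory in direction $\theta$.

If $x\in D\cap\Sigma'$, then $S^kx\notin F$. Hence $x+u\notin F$, and in
particular $x+u\notin D$. Since $\Sigma'$ is $S^k$-invariant and $D$ is a
fundamental domain,
\[
\lambda\{x\in D: x+u\notin D\}\geq\lambda(D\cap\Sigma')=A/2\geq\vre/2 .
\]
The strips in \eqref{eq:approx} cover infinitely many cylinders, so $\|v\|$
takes arbitrarily large values. Thus $\|u\|\leq\lambda(M)/\|v\|$ takes
arbitrarily small values, contradicting \eqref{eq:cont}.
\end{proof}

\section{Dehn twists and growth of area}\label{sec:lattice}

We now prove Theorem \ref{thm:lattice}. Let $\Gamma$ be the Veech group of
$\til M$. After replacing $M$ by $M_r$ as in Lemma \ref{lem:normal}, every
affine automorphism of $\til M$ conjugates $S$ to $S^{\pm1}$, and so
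descends to each $M_k$. Proposition \ref{prop:Veech} therefore applies to
$\Gamma$ and each $M_k$, and all these surfaces have the same periodic
directions. A periodic direction is not ergodic on $M$, hence not on
$\til M$.

For the converse, we will magnify a nontrivial invariant set until it nearly
fills an open set on which $p$ is injective. We then enlarge this open set
repeatedly, until there is no room left for it in $M$.

\begin{Def}
Let $\theta_n$ be non-periodic directions, and let $E_n\subset\til M$ be
invariant in direction $\theta_n$. The sequence $(E_n,\theta_n)$ is
\emph{sparse} if for each $k\neq0$ we have $E_n\cap S^kE_n=\varnothing$ for
all large $n$. It \emph{fills} an open set $W$ if every point of $W$ has a
neighborhood $U$ with $\lambda(U\sm E_n)\to0$.
\end{Def}

When $\lambda(W)<\infty$, filling $W$ is equivalent to
$\lambda(W\sm E_n)\to0$. A sparse sequence remains sparse if we pass to a
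subsequence, or apply an arbitrary $\psi_n\in\Aff(\til M)$ to its $n$-th
term.

\begin{lem}\label{lem:disc}
If some non-periodic direction $\theta$ is not ergodic on $\til M$, then
some sparse sequence fills a disc.
\end{lem}

\begin{proof}
Rotate the surface to make $\theta$ vertical. Since $\theta$ is ergodic on
every $M_k$, Lemma \ref{lem:F} gives a set $F_k$ for each $k\geq1$. Put
$E_0=\til M$ and $E_n=E_{n-1}\cap S^{j_n}F_n$, choosing $j_n$ so that
$\lambda(E_n)>0$. Then $(E_n,\theta)$ is sparse.

By Fubini's theorem and the Lebesgue density theorem, there is a point $x_n$
such that $E_n$ occupies a proportion at least $1-1/n$ of every sufficiently
short horizontal segment centered at $x_n$. By Proposition
\ref{prop:Veech}(ii), one of these segments has length $e^{-t_n}$, where
$h_ng_{t_n}\in\Gamma$ for some $h_n\in K$. Apply to $(E_n,\theta)$ an affine
automorphism with derivative $h_ng_{t_n}$, and call the result
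$(E_n,\theta_n)$. Now $\theta_n$ is the direction of $h_n(0,1)$, and our
segment has become a segment $J_n$ with holonomy $h_n(1,0)$. The length
$|J_n\sm E_n|$ tends to zero.

The lengths $|J_n|$ are bounded below, whereas a segment lying in a small
neighborhood of the singularities is short. So the middle third of $J_n$
contains a point $y_n$ whose distance to the singularities is bounded below.
Applying deck transformations and passing to a subsequence, we may assume
that $y_n\to y\in\til M$ and that $h_n$ converges. Let $U$ be a small disc
around $y$. For large $n$, each point of $U$ is joined to $J_n$ by a segment
parallel to $\theta_n$ of length at most $1$. By invariance,
$\lambda(U\sm E_n)\leq2|J_n\sm E_n|\to0$.
\end{proof}

For an open set $W$, let $W^\xi$ denote the union of the trajectories in
direction $\xi$ which meet $W$. It is open, and is connected if $W$ is.

\begin{lem}\label{lem:saturate}
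Suppose a sparse sequence $(E_n,\theta_n)$ fills a nonempty open set $W$,
and $\theta_n\to\xi$. Then the sequence fills $W^\xi$, the sets $S^kW^\xi$
$(k\in\Z)$ are pairwise disjoint, and $\xi$ is periodic.
\end{lem}

\begin{proof}
Let $y=x+t\E_\xi$ with $x\in W$, and let $U$ be a neighborhood of $x$ with
$\lambda(U\sm E_n)\to0$. There is a neighborhood $U'$ of $y$ which
$z\mapsto z-t\E_{\theta_n}$ carries into $U$ for all large $n$. Then
$\lambda(U'\sm E_n)\leq\lambda(U\sm E_n)$, so $W^\xi$ is filled.

If $W^\xi$ met $S^kW^\xi$ for some $k\neq0$, then $E_n$ and $S^kE_n$ would
both occupy most of a small disc for large $n$, contrary to sparseness.

If $\xi$ were not periodic, every trajectory in direction $\xi$ on $M$ would
meet $p(W)$. The open sets $S^kW^\xi$ would then partition the connected
surface $\til M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lattice}]
By a \emph{block} we mean a nonempty connected open set $W\subset\til M$
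which is invariant in a periodic direction, has pairwise disjoint translates
$S^kW$, and is filled by some sparse sequence. Note that
$\lambda(W)=\lambda(p(W))<\infty$. If a non-periodic direction is not
ergodic, then Lemma \ref{lem:disc}, followed by Lemma \ref{lem:saturate}
along a subsequence, produces a block.

Let $\mathcal A$ be the set of areas of unions of parallel cylinders on $M$.
It is finite by Proposition \ref{prop:Veech}(i). Repeated use of the
following claim therefore shows that no block exists, and proves the
theorem.
\end{proof}

\begin{claim}
For every block $W$ there is a block $W'$ with $\lambda(W')>\lambda(W)$ and
$\lambda(W')\in\mathcal A$.
\end{claim}

\begin{proof}
Let $W$ be invariant in the periodic direction $\xi$, and filled by
$(E_n,\theta_n)$. Choose $\tau\in\Aff(\til M)$ whose derivative is a
nontrivial unipotent fixing $\E_\xi$. After passing to a power, $\tau$
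preserves each saddle connection and each cylinder of $M$ in direction
$\xi$. It acts on these cylinders by shears, so it preserves every
trajectory of $M$ in direction $\xi$, and hence preserves $p(W)$. Thus
$\tau$ permutes the components $S^kW$ of $p^{-1}(p(W))$. Composing with a
deck transformation, we may assume that $\tau W=W$.

The derivative of $\tau$ acts as a nontrivial translation on the projective
line with $\xi$ removed, and $\theta_n$ is not parallel to $\xi$. So we can
apply a power $\tau^{m_n}$ to $(E_n,\theta_n)$ in such a way that the new
directions stay in a compact set of directions transverse to $\xi$. The new
sparse sequence still fills $W$, because
\[
\lambda(W\sm\tau^{m_n}E_n)=\lambda(W\sm E_n)\to0 .
\]
Along a subsequence its directions converge to some $\eta$ transverse to
$\xi$. By Lemma \ref{lem:saturate}, $\eta$ is periodic and $W'=W^\eta$ is a
block containing $W$.

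If $\lambda(W')=\lambda(W)$, then the indicator function of $W$ is invariant
almost everywhere in the two directions $\xi$ and $\eta$. By Fubini's
theorem it is almost everywhere constant near each point, and hence on
$\til M$. This contradicts $0<\lambda(W)<\infty$.

Finally, let $C\subset M$ be a cylinder in direction $\eta$ which meets
$p(W')$. Then $C$ meets the open set $p(W)$, so it meets a closed trajectory
in direction $\xi$ contained in $p(W)$. This trajectory crosses $C$ from one
side to the other, so $C\subset p(W')$. Hence $p(W')$ is a union of
cylinders and saddle connections in direction $\eta$, and
$\lambda(W')\in\mathcal A$.
\end{proof}

\section{Examples}\label{sec:examples}

For the infinite staircase, Theorem \ref{thm:lattice} recovers Conze's
theorem \cite{Co} that all irrational directions are ergodic. For the
lattice covers of double polygons in \cite{HoWe} and \cite[\S5.1]{HuWe}, it
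improves ergodicity in almost every direction to ergodicity in every
non-periodic direction.

The cover of the Wollmilchsau in \cite[\S5.3]{HuWe} is a lattice surface
without strips, so Theorem \ref{thm:main} says nothing about it. Theorem
\ref{thm:lattice} shows that its irrational directions are ergodic. This
fact is announced in \cite{HuWe} as a result of Avila, Hubert and Matheus.

\end{document}
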